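# Evacuating a tree to k sinks in almost linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We want to place $k$ sinks in an $n$-vertex dynamic flow tree so that a confluent flow evacuates all supplies as early as possible. Chen and Golin solved this problem in $O(\max(k,\log n)\,kn\log^4 n)$ time. We give a deterministic algorithm whose bound is smaller by a factor of at least $\max(k,\log n)$ and is $n^{1+o(1)}$ for every $k$. The decision problem takes $O(n\log^3 n)$ time, independently of $k$. For arbitrary minmax monotone costs given by an oracle, we reduce the dependence on $k$ from $k^2$ to $k^{1+\varepsilon}$ and show that a factor $k$ is necessary.

## 1. Previous work and results

The input is a tree $T$ with $n$ vertices, supplies on the vertices, and capacities and transit times on the edges. We are also given a possibly empty set $S_0$ of *prescribed* sinks at vertices. We may add at most $k$ sinks, and we then partition the tree into connected blocks with one sink each. The goal is to minimize the time at which the last supply reaches its sink. In the *discrete* version the added sinks are vertices. In the *continuous* version they may also lie inside edges.

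Put $K=k+|S_0|$ and assume $1\le K\le n$. Running times count arithmetic operations and comparisons on reals.

**Previous results.** The best bounds we know for general $k$ on trees are those of Chen and Golin [2, Theorems 1–4]:

- $O(\max(k,\log n)\,kn\log^4 n)$ for locating $k$ sinks;
- $O(kn\log^3 n)$ for deciding whether a given deadline can be met;
- $O(K^2n\log^4 n)$ when all sinks are prescribed.

Each bound drops by a factor $\log n$ when all capacities are equal. Chen and Golin ask for algorithms whose running times, like those for the $k$-center problem, do not depend on $k$.

Other bounds are known in special cases. One sink can be located in $O(n\log^2 n)$ time [9]. On paths, $O(n\log^3 n)$ time suffices for every $k$ [1]. When all sinks are prescribed there are also the bounds $O(n(c\log n)^{K+1})$, for a constant $c$ [7], and $O(Kn^2\log^2 n)$ [8].

**Theorem 1.** The following deterministic bounds hold in both the discrete and the continuous version.

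**(a)** Given a deadline, a plan that meets it with the fewest added sinks can be found in $O(n\log^3 n)$ time.

**(b)** An optimal plan with at most $k$ added sinks can be found in time
$$O\Big(n\log^4 n\cdot\min\big\{K,\;2^{O(\sqrt{\log K\,\log\log n})}\big\}\Big).$$
This is $n^{1+o(1)}$ for every $K$.

**(c)** If all input numbers are integers at most $M$, an optimal plan can be found in $O(n\log^3 n\,\log(nM))$ time.

When all capacities are equal, each bound drops by a factor $\log n$.

Thus the worst-case bound over all $k$ falls from $O(n^3\log^4 n)$ to $n^{1+o(1)}$, and to $O(n\log^4 n)$ for polynomially bounded integers. Whether $O(n\,\mathrm{polylog}\,n)$ is possible for all $k$ and arbitrary real inputs remains open. Section 7 improves the general oracle theorem of [2].

**Method.** Section 3 gives a greedy rule, which is a rooted form of the peaking and reaching criteria of [2]. We show that its entire run is determined by a monotone integer potential. Section 4 evaluates all candidate sinks in one pass, and Section 5 uses this to prove (a). Section 6 uses the potential to nest Megiddo's parametric search [10] inside itself. Related recursions for problems on sequences are due to Han, Narahari and Choi [4] and to Schieber [12].

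## 2. The model

We use the fluid model of [2]. Vertex $v$ has supply $w_v\ge0$. Edge $e$ has capacity $c_e>0$ and transit time, or length, $\tau_e>0$. A sink inside an edge subdivides it into two edges of the same capacity. A *plan* is a set of sinks containing $S_0$, together with a partition of the subdivided tree into connected blocks with one sink each.

The *profile* $D(t)$ of a flow at a point is the amount that passes the point at time $t$ or later. Profiles carry the same information as the tables of [9]. The supply of $v$ has profile $w_v\mathbf 1[t\le0]$, and profiles that meet at a vertex add. If $D$ is offered to an edge of capacity $c$, the profile entering the edge is
$$(\Lambda_cD)(t)=\sup_{t'\le t}\big(D(t')-c(t-t')\big).$$
Indeed, at most $c(t-t')$ of the flow offered from time $t'$ on can enter before $t$, with equality when $t'$ starts the current busy period. Travel along the edge then shifts the profile in time.

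Let $\operatorname{end}(D)=\sup\{t:D(t)>0\}$. By definition,
$$\operatorname{end}(\Lambda_cD)=\sup\{t+D(t)/c: D(t)>0\}.\tag{1}$$

Let $P$ be a vertex set and $y$ a point such that $P\cup\{y\}$ is connected. Let $f(P,y)$ be the time at which the last supply of $P$ reaches $y$, or $0$ if there is none. The cost of a plan is the maximum of $f$ over its blocks. The operator $\Lambda_c$ preserves order and satisfies $\Lambda_cD\ge D$, so the following properties hold.

- **(M)** If $P'\subseteq P$ and every path from $P'$ to $y$ passes through $y'$, then $f(P',y')\le f(P,y)$. The case $y'=y$ is allowed.
- **(B)** $f(P,y)$ is the maximum of $f(P',y)$ over the branches $P'$ of $P$ at $y$.
- **(S)** If the flow of $P$ is nonzero and enters an edge at its endpoint $u$, then $f(P,y)-\operatorname{dist}(u,y)$ is the same for all points $y\ne u$ of that edge.

Throughout, $L=\log^2 n$ for general capacities and $L=\log n$ for equal capacities. We write
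$$F(m)=mL\log n.$$

## 3. The greedy labeling

Root $T$ arbitrarily. Let $T_v$ be the subtree of $v$, let $p(v)$ be its parent, and let $\tau_v$ be the length of the edge to $p(v)$. Let $T_v^+$ be $T_v$ together with the half-open edge $[v,p(v))$. For the root, $[v,p(v))$ means $\{v\}$.

Fix a deadline $\lambda\ge0$. We label the vertices bottom-up as *served*, *open* or *new*. A vertex is *closed* if it is not open. The *sinks* of the labeling are the prescribed vertices and the new vertices. A sink $s$ is *visible* from a proper ancestor $v$ if all vertices strictly between them are served. Define
$$U_v=\{v\}\cup\bigcup_{u\text{ open child of }v}U_u,\qquad \beta_v=f(U_v,p(v)),$$
with $\beta_v=\infty$ at the root.

For $s$ visible from $v$, let $B(v,s)$ be the union of the sets $U_x$ over all $x$ on the path from $v$ to $p(s)$. Put $B(s,s)=\emptyset$. With $\gamma=f(B(v,s),s)$, define
$$a(v,s)=\begin{cases}\gamma&\text{in the discrete version, or if }s\in S_0,\\ \min\{\gamma,\ (\gamma+\beta_s-\tau_s)/2\}&\text{otherwise.}\end{cases}$$
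By (M), $a(v,s)$ does not decrease as $v$ moves up. We call $s$ a *witness* for $v$ if it is visible from $v$ and $a(v,s)\le\lambda$.

Let $\alpha_v=0$ if $v\in S_0$. Otherwise let $\alpha_v$ be the minimum of $a(v,s)$ over the visible sinks, or $\infty$ if there are none.

> **Rule.** If $\alpha_v\le\lambda$, then $v$ is served. Otherwise, if $\beta_v\le\lambda$, then $v$ is open. Otherwise $v$ is new.

The numbers $\alpha_v$ and $\beta_v$ depend on $\lambda$ only through the labels below $v$.

Each sink $s$ gets a position $\hat s$. In the continuous version, a new non-root sink is placed at distance $\delta_s=\max(0,\lambda-\beta_s+\tau_s)<\tau_s$ above $s$. In all other cases $\hat s=s$.

By (B), $f(U_s,s)\le\lambda$. By (S), for a new sink $s$ the point $\hat s$ is the highest allowed point $y\in[s,p(s))$ with $f(U_s,y)\le\lambda$. Moreover,
$$a(v,s)\le\lambda\iff f(B(v,s),\hat s)\le\lambda.\tag{2}$$
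This needs checking only in the second case of the definition of $a$, with nonzero flow. There (S) turns the right side into $\gamma-\delta_s\le\lambda$, which says that $\gamma\le\lambda$ or $\gamma+\beta_s-\tau_s\le2\lambda$.

**Lemma 2.** There is a plan of cost at most $\lambda$ whose sinks are the points $\hat s$, and in which each closed vertex $v$ is assigned to a sink in $T_v^+$. Given the labels, the positions, and a witness for each served vertex outside $S_0$, it can be built in $O(n)$ time.

*Proof.* Consider a closed vertex $v$ with $T_v$ unassigned, starting with the root. If $v$ is a sink, put $s=v$. Otherwise let $s$ be a witness for $v$. If prescribed sinks lie between $v$ and $s$, replace $s$ by the highest of them, which is a witness by (M) and (2).

Assign $B(v,s)\cup U_s$ to $\hat s$. This block costs at most $\lambda$ by (2) and (B). Its closed vertices are exactly those on the path from $v$ to $s$. The rest of $T_v$ consists of full subtrees with closed roots, and we recurse on them. ∎

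Let $g_v$ be the number of new vertices in $T_v$.

**Lemma 3.** Let $\Pi$ be any plan of cost at most $\lambda$, and let $m_v$ be its number of added sinks in $T_v^+$. Then $m_v\ge g_v$. If $m_v=g_v$, the following also hold.

1. If $v$ is open, then $U_v\cup\{p(v)\}$ lies in one block of $\Pi$, whose sink is outside $T_v^+$.
2. If the block $P$ containing $p(v)$ has its sink in $T_v^+$, then some sink $s\in T_v$ of the labeling is visible from $p(v)$ and satisfies $f\big((P\setminus T_v^+)\cup B(v,s),\hat s\big)\le\lambda$.

*Proof.* We use induction from the leaves. Let $g'=\sum_u g_u$, summed over the children of $v$. Then $m_v\ge g'$ and $g_v\le g'+1$. Let $Q$ be the block containing $v$.

We start with an observation. Suppose $m_u=g_u$ for all children $u$. Then $U_v\subseteq Q$ by (1) of the lemma. Suppose also that the sink of $Q$ lies in $T_u^+$ for a child $u$. Then statement 2 for $u$ gives a sink $s\in T_u$ visible from $v$. So $u$ is closed and $U_v\subseteq Q\setminus T_u^+$. By (M),
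$$f\big((Q\setminus T_v^+)\cup B(v,s),\hat s\big)\le\lambda.$$
Hence $v$ is served and statement 2 holds for $v$.

*Case $v\in S_0$.* Here $g_v=g'\le m_v$, and $v$ is closed. Under equality, no added sink lies on $[v,p(v))$. So the sink of the block $P$ in statement 2 is $v$, and we take $s=v$.

*Case $v\notin S_0$ and $m_v=g'$.* Equality holds for all children, and $\Pi$ has no sink on $[v,p(v))$. If the sink of $Q$ is in some $T_u^+$, the observation proves everything. Otherwise it is outside $T_v^+$. Then $U_v\cup\{p(v)\}\subseteq Q$, so $\beta_v\le\lambda$ by (M). Thus $v$ is not new, $g_v=g'$, statement 1 holds, and statement 2 is vacuous.

*Case $v\notin S_0$ and $m_v>g'$.* Then $m_v\ge g_v$. Equality forces $v$ to be new and $m_v=g'+1$, and only statement 2 needs proof. Let $y$ be the sink of $P$. If the path from $p(v)$ to $y$ contains $\hat v$, take $s=v$ and use (M).

Otherwise $y$ lies inside the edge, strictly above $\hat v$. It is then the only sink on $[v,p(v))$, and equality holds for all children. Since $v$ is not served, the observation shows that the sink of $Q$ is $y$. So $f(U_v,y)\le\lambda$, contradicting the choice of $\hat v$. ∎

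By Lemmas 2 and 3, the labeling uses the minimum number of added sinks. Define
$$\phi_v(\lambda)=2g_v+\mathbf 1[v\text{ is open}].$$

**Lemma 4.** Each $\phi_v$ is non-increasing in $\lambda$. The values $\phi_v$ together determine the labeling.

*Proof.* Let $\mu\le\lambda$. Apply Lemma 3 at $\lambda$ to the plan that Lemma 2 gives at $\mu$. This yields $g_v(\mu)\ge g_v(\lambda)$. Suppose equality holds and $v$ is open at $\lambda$. Then that plan assigns $v$ outside $T_v^+$, so $v$ is open at $\mu$ by Lemma 2. Hence $\phi_v(\mu)\ge\phi_v(\lambda)$.

The parity of $\phi_v$ tells whether $v$ is open, and $g_v-\sum_u g_u$ tells whether it is new. ∎

## 4. Evaluating many sinks in one pass

To compute $\alpha_v$ we must send the same flow along many alternative routes. Amortized bounds do not survive this branching, so we need a persistent structure with worst-case bounds.

For functions on an interval $I$, we restrict the supremum in $\Lambda_c$ to $t'\in I$. We allow any real $c$, and let $\Lambda_\infty$ be the identity.

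**Lemma 5.** Let $\Theta$ be a set of $m=O(n)$ reals spanning an interval. After $O(m\log n)$ preprocessing, we can maintain continuous piecewise linear functions $h$ on this interval, starting from $0$, under $O(n)$ operations of the following kinds:

- add $\kappa\max(\theta-t,0)$, where $\theta\in\Theta$ and $\kappa\in\mathbb R$;
- replace $h$ by $\Lambda_ch$;
- given $z$ and $c$, return $\max_{t\le z}(h(t)+ct)$.

Each operation may be applied to any earlier version and takes $O(\log^2 n)$ time. A version with $b$ breakpoints can be listed in $O(m\log n+b)$ time.

*Proof.* All trees below are made persistent by path copying [3].

**Chains.** A *chain* is a continuous piecewise linear function stored in a balanced search tree, with collinear pieces merged. Each tree node holds a pending affine function to be added to its subtree. For chains of polynomial size, the following take $O(\log n)$ time.

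1. Evaluation, restriction, concatenation, and addition of an affine function.
2. The maximum of a convex chain and a line, and extreme-point and tangent queries on a concave chain. These are binary searches.
3. The upper hull of two concave chains on adjacent intervals. This is the bridge search of Overmars and van Leeuwen [11].
4. The maximum of a chain with all slopes $\le-c$ and a chain with all slopes $\ge-c$.

For item 4, add $ct$ to both chains, obtaining a non-increasing $u$ and a non-decreasing $v$. Unless one dominates the other, we need the last point $t^*$ with $u(t^*)\ge v(t^*)$. Descend both search trees at once, with current breakpoints $a$ of $u$ and $b$ of $v$. If $u(a)\ge v(b)$, then $t^*\ge\min(a,b)$. Otherwise $t^*<\max(a,b)$. In either case one descent advances. Once one descent has found the piece containing $t^*$, finish the other by binary search against that piece.

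**Tags.** A *tag* on $I=[a,b]$ is a triple $\sigma=(c,\ell,E)$. Here $c\in\mathbb R\cup\{\infty\}$, $\ell$ is affine, and $E$ is either $-\infty$ or a convex chain with all slopes $\le-c$. It acts by
$$\sigma g=\max\big(E,\ \Lambda_c(g+\ell)\big).$$
Three computations with tags take $O(\log n)$ time.

*Applying a tag to a convex chain $g$.* Put $G=g+\ell$. By convexity,
$$\Lambda_cG(t)=\max\big(G(t),\,G(a)-c(t-a)\big).$$
This function is convex with slopes $\ge-c$. So $\sigma g$ is convex, and items 2 and 4 compute it.

*Composing tags.* The operator $\Lambda_c$ distributes over maxima. Also $\Lambda_c\Lambda_{c'}=\Lambda_{\min(c,c')}$, and $\ell+\Lambda_cg=\Lambda_{c-\ell'}(g+\ell)$, where $\ell'$ is the slope of $\ell$. Hence
$$\sigma_2\sigma_1=\big(\min(c_2,\,c_1-\ell_2'),\ \ell_1+\ell_2,\ \sigma_2E_1\big).$$
Each slope of the convex chain $\sigma_2E_1$ is a slope of $E_2$, a slope of $E_1+\ell_2$, or $-c_2$. So the right side is again a tag.

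*Updating an upper hull.* Let $H$ be the upper hull of $g$. The value $\sigma g(a)$ is immediate, and $\sigma g(b)$ comes from an extreme-point query on $H$. We claim that the upper hull of $\sigma g$ is the upper hull of $H+\ell$ and these two endpoints.

One direction follows from $\sigma g\ge g+\ell$. For the other, every point of the graph of $\sigma g$ is of one of two kinds. It may lie on $E$, and then it is below the chord between the two endpoints. Or it lies on a segment of slope $-c$ that starts on the graph of $g+\ell$ and ends at or below the right endpoint. This proves the claim, so two tangent queries update the hull.

**The tree.** Build a balanced binary tree whose leaves are the intervals between consecutive points of $\Theta$. Each node represents a function on its interval and stores the upper hull of that function. A leaf stores its function as a convex chain. An internal node stores a tag $\sigma$ and represents $\sigma g$, where $g$ is the concatenation of its children's functions. By the above, we can apply a tag to any node in $O(\log n)$ time.

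We can also *push* the tag $(c,\ell,E)$ of a node to its children, with intervals $[a,z]$ and $[z,b]$, in $O(\log n)$ time. From the left child's hull, compute the line
$$R(t)=\max_{t'\in[a,z]}\big(g(t')+\ell(t')+ct'\big)-ct,$$
taking $R=-\infty$ if $c=\infty$. Apply $(c,\ell,E)$ to the left child and $(c,\ell,\max(E,R))$ to the right child, each restricted to the child's interval. Reset the node's tag to the identity. The represented function is unchanged.

All chains have polynomial size. Every represented function is convex between consecutive points of $\Theta$, so hull vertices lie over $\Theta$. The total size of the convex chains on a root-to-leaf path grows by $O(1)$ per push or operation.

**Operations.** For $\Lambda_c$, apply the tag $(c,0,-\infty)$ to the root.

For an addition, push the tags along the search path to $\theta$. Apply $(\infty,\kappa(\theta-t),-\infty)$ to the $O(\log n)$ nodes covering the part left of $\theta$. Then recompute the hulls on the path by item 3.

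For a query, push the tags along the search path to $z$. Query the hulls to the left of the path. In the final leaf, convexity lets us evaluate only the left endpoint and $z$.

To list a version, push all tags and read the leaves. ∎

**Explicit profiles.** For non-increasing $Y$ and $c'\ge c$,
$$\Lambda_c(\Lambda_{c'}D+Y)=\Lambda_c(D+Y).\tag{3}$$
This holds because $D+Y\le\Lambda_{c'}D+Y\le\Lambda_c(D+Y)$ and $\Lambda_c$ is idempotent.

For general capacities, let $\bar c$ be the largest capacity. By (3) we may replace each supply by $\Lambda_{\bar c}(w_v\mathbf 1[t\le0])$, which is continuous and has at most two breakpoints. All profiles are then continuous. An *explicit* profile is its list of breakpoints.

The operator $\Lambda_c$ does not increase the number of breakpoints. To see this, consider a maximal interval $(a,b)$ on which $\Lambda_cD>D$. There $\Lambda_cD$ has slope $-c$, and it agrees with $D$ at both ends. So a breakpoint of $D$ inside the interval disappears. The point $a$ was already a breakpoint, since $D$ has slope $\ge-c$ just before it and $<-c$ just after it. Only $b$ can be new.

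For equal capacities, (3) lets us omit every $\Lambda_c$ except the last one before the sink, as in the known formula for this case [5]. An *explicit* profile is then a list of shifted steps.

In both cases, the explicit profile of a set of $m$ vertices has size $O(m)$.

**Lemma 6 (sweep).** Let $R$ be a subtree of $T$ with a source vertex $z$. Let each vertex of $R$ carry a *load*, which is a sum of explicit profiles. Let $m=O(n)$ be $|R|$ plus the total size of the loads. For $v\ne z$, let $A_v$ be the profile arriving at $v$ when exactly the loads on the path $[z,v)$ flow along that path to $v$. In $O(mL)$ time we can compute all values $\operatorname{end}(A_v)$, and any one profile $A_v$ explicitly.

*Proof.* At vertex $v$, measure time as $t-\operatorname{dist}(z,v)$, so that no shifts occur. Traverse $R$ from $z$. At each vertex add its load, and for each outgoing edge $e$ create a version by applying $\Lambda_{c_e}$.

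For general capacities use Lemma 5. Let $\Theta$ contain all breakpoints of the loads, and one further point at distance $|R|\cdot(\text{total load})/\min_e c_e$ beyond the last of them. All profiles are constant to the left of $\Theta$ and, by (1), zero to its right. A load with $b$ breakpoints is added by $b$ operations. We keep the end of each version. Adding a load takes the maximum of two ends, and (1) gives the end after $\Lambda_c$ by one query.

For equal capacities, keep the steps of positive height in a persistent balanced tree ordered by time. Each node stores the total height in its subtree and the maximum in (1) for the steps of that subtree alone. These values combine in constant time, so an insertion takes $O(\log n)$ time. ∎

## 5. The feasibility test

### States

The optimization algorithm will run the test on partly labeled subtrees, so we work in that generality.

A *state* consists of a subtree $T_z$, labels on a set of its vertices that is closed under taking descendants, and a *working tree* $W$. The working tree is obtained from $T_z$ by deleting some subtrees whose roots are labeled closed. Write $W_v=W\cap T_v$. The *size* of the state is $|W|$.

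The state stores $\beta_s$ for each new vertex $s\in W$. For each open $u\in W$ whose parent is not labeled open, it stores the explicit profile of $U_u$ arriving at $p(u)$. These data depend only on the labels, and those in $W_v$ have size $O(|W_v|)$.

A state is *valid for $\lambda$* if its labels agree with the labeling at $\lambda$ and no deleted sink is a witness for an unlabeled vertex. Deletions do not affect $U_v$ for $v\in W$. So in a valid state, the Rule applied inside $W$ gives the correct labels.

### Two moves

A path $y_1,\dots,y_h$ of unlabeled vertices, listed upward, is *ready* if all other vertices of $W_{y_h}$ are labeled. Give each vertex of the path, and each closed vertex below it, a load consisting of its own supply and the stored profiles of its open children. Lemma 6 yields two sweeps, each taking $O(|W_{y_j}|L)$ time.

- The *up sweep to $y_j$* has source $y_1$. For every $i\le j$ it computes $\alpha_{y_i}$ and $\beta_{y_i}$ inside $W$, assuming that $y_1,\dots,y_{i-1}$ are open.
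- The *down sweep from $y_j$* has source $y_j$. It computes $a(y_j,s)$ for all visible $s\in W$, assuming that $y_1,\dots,y_{j-1}$ are served.

In both sweeps, $R$ consists of the path up to $p(y_j)$ and the routes to the visible sinks. The loads on the route to a sink make up exactly the relevant set $B(\cdot,s)$.

**Climb** labels the path up to and including its first closed vertex, or the whole path if there is none. Up to that vertex the assumption of the up sweep is true, so the sweep gives the correct labels. One more sweep gives the stored profile of the highest newly labeled open vertex.

Suppose Climb stops at a closed vertex $x$ below the top. Rename the remaining path $y_1,\dots,y_h$. Let $\alpha(y_j\mid x)$ be the minimum value of $a(y_j,s)$ over $s\in W_x$ in the down sweep from $y_j$. It is non-decreasing in $j$. If it is at most $\lambda$, then by induction $y_1,\dots,y_j$ are all served, with the minimizing sink as witness.

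**Reach** finds by binary search the largest $j$ with $\alpha(y_j\mid x)\le\lambda$, taking $j=0$ if there is none. It labels $y_1,\dots,y_j$ served. If $j<h$, it deletes $W_x$. This keeps the state valid: no sink of $W_x$ is a witness for $y_{j+1}$, and hence none is a witness for an ancestor of $y_{j+1}$.

We use the heavy-path decomposition [13] of the initial working tree. The *depth* of a heavy path is the number of light edges above it. There are $O(\log n)$ depths, and paths of equal depth have disjoint subtrees. If we process the paths by decreasing depth, the unlabeled part of each is ready when its turn comes.

**Lemma 7 (the test).** Given $\lambda$ and a state of size $m$ valid for $\lambda$, we can compute all remaining labels, with their stored data and witnesses, in $O(F(m))$ time.

*Proof.* On each heavy path repeat the following, stopping as soon as its top is labeled.

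1. Climb, and let $x$ be the last vertex labeled. To do this, run the up sweep to the highest $y$ with $|W_y|\le2^i$, for $i=0,1,\dots$, until $x$ is found. This takes $O(|W_x|L)$ time.
2. Let $y$ be the highest path vertex with $|W_y|\le2|W_x|$. If $y=x$ or $\alpha(y\mid x)\le\lambda$, label the vertices of $(x,y]$ served. This takes $O(|W_x|L)$ time.
3. Otherwise perform Reach, searching only below $y$. This takes $O(|W_x|L\log n)$ time and deletes $W_x$.

The sizes $|W_y|$ come from prefix sums along the path.

After an iteration without deletion, the next Climb labels the vertex above $y$, so $|W_x|$ more than doubles. Hence the costs in a run of such iterations form a geometric series. The run is either followed by a deleting iteration, whose cost bound dominates the series, or it ends at the top of the path.

So a path whose subtree has size $N$, and on which $\Delta$ vertices are deleted, costs $O(NL+\Delta L\log n)$. The values $N$ sum to $O(m\log n)$, and the values $\Delta$ sum to at most $m$. ∎

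Lemmas 2, 3 and 7 prove **Theorem 1(a)**.

## 6. Optimization

### Solvers and thresholds

A *task* consists of a budget $K\ge1$, an interval $J=[\lambda^-,\lambda^+)$, and a state that is valid for every $\lambda\in J$. Its *outcome* at $\lambda$ is the labeling of its working tree $W$ if that labeling has at most $K$ sinks in $W$. Otherwise the outcome is *overflow*.

A *solver* is a deterministic algorithm that finds the outcome at a hidden $\lambda\in J$ by asking questions "is $q\le\lambda$?". It has *cost* $t\ge1$ if, on tasks of size $m$, its running time plus $F(m)$ per question is at most $tF(m)$. A batch of $O(n)$ questions can be answered by sorting it and asking $O(\log n)$ of them.

For a task, let $\Psi(\lambda)=3n^2+1$ in case of overflow. Otherwise let
$$\Psi(\lambda)=\sum_{v\in W}\Big(2\cdot\#\{\text{new vertices in }W_v\}+\mathbf 1[v\text{ is open}]\Big)\le3n^2.$$
The labels of deleted vertices are constant on $J$, so each summand differs from $\phi_v$ by a constant. By Lemma 4, overflow occurs on an initial part of $J$, and $\Psi$ is non-increasing on $J$. Since every summand is monotone, equal values of $\Psi$ imply equal outcomes. Lemma 7 evaluates $\Psi$ at any given point of $J$.

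**Lemma 8.** Suppose there is a solver of cost $t$ for budget $K$. Then the following hold for tasks of size $m$ with this budget.

1. For any integer $\psi$, the threshold $\theta(\psi)=\min\{\mu\in J:\Psi(\mu)\le\psi\}$ exists and can be computed in $O(tF(m))$ time. We put $\theta(\psi)=\lambda^+$ if the set is empty.
2. The outcome at a hidden $\lambda$, with its stored data, can be found in $O(tF(m)\log n)$ time using only $O(\log n)$ questions.

*Proof.* For part 1, return $\lambda^-$ if $\Psi(\lambda^-)\le\psi$. Otherwise run the solver and answer its questions ourselves. Answer yes if $q\le\lambda^-$ and no if $q\ge\lambda^+$. In between, answer yes exactly when $\Psi(q)>\psi$.

Let $q^-$ be the maximum of $\lambda^-$ and the values answered yes. Let $q^+$ be the minimum of $\lambda^+$ and the values answered no. By monotonicity $q^-<q^+$, and the answers are correct for every hidden value in $[q^-,q^+)$. So the solver's time bound applies, and the outcome is constant on this interval. Thus $\Psi=\Psi(q^-)>\psi$ there. Either $q^+=\lambda^+$ or $\Psi(q^+)\le\psi$, so $\theta(\psi)=q^+$.

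For part 2, note that $\Psi(\lambda)\le\psi$ if and only if $\theta(\psi)\le\lambda$. Binary search on $\psi$ therefore finds $\psi^*=\Psi(\lambda)$ with $O(\log n)$ thresholds and questions. Since $\theta(\psi^*)\le\lambda$, we have $\Psi(\theta(\psi^*))=\psi^*$. So the test at $\theta(\psi^*)$ gives the required outcome. ∎

### A solver with cost linear in the budget

**Lemma 9.** For budget $K$ there is a solver of cost $O(K\log n)$.

*Proof.* We stop with overflow as soon as more than $K$ sinks are known in $W$. Call a known sink *live* if all its labeled proper ancestors are served. For an unlabeled $v$, let $\Sigma(v)$ be the set of live sinks in $W_v$. Call $v$ *free* if $\Sigma(v)=\emptyset$. Alternate the following two steps until everything is labeled.

*Step 1.* Assume that all free vertices are open, and compute their values $\beta_v$ by up sweeps along the heavy paths. This takes $O(F(m))$ time. Under the assumption, each free vertex has $\alpha_v=\infty$ inside $W$, and the $\beta_v$ do not decrease upward.

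Ask about all these values in one batch. Label the free vertices with $\beta_v\le\lambda$ open, and label the lowest ones with $\beta_v>\lambda$ new. A second pass computes the stored profiles. Now no free vertex remains.

*Step 2.* Take an unlabeled vertex $y_1$ all of whose children are labeled. The unlabeled vertices $v$ with $\Sigma(v)=\Sigma(y_1)$ form a path $y_1,\dots,y_h$. This path is ready, because there are no free vertices.

The values $\alpha_{y_j}$ given by down sweeps involve only sinks of $\Sigma(y_1)$, so they are non-decreasing in $j$. By binary search, label served the longest prefix with $\alpha_{y_j}\le\lambda$. If the path has a next vertex, it is not served. Label it open or new by an up sweep. In that case the sinks of $\Sigma(y_1)$ cease to be live.

Each step takes $O(F(m))$ time and $O(\log n)$ questions. To count the steps, consider the number of distinct nonempty sets $\Sigma(v)$ over unlabeled $v$. Labeling vertices or losing live sinks cannot raise this number, and each Step 2 eliminates one set.

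Adding a sink $s$ raises the number by at most two. One new set may be $\{s\}$. Any further increase comes from an old nonempty set that is shared by an ancestor and a non-ancestor of $s$. Such a set must be the set of the lowest ancestor of $s$ whose set was nonempty.

The same bound applies to inserting the initial live sinks one at a time. So there are $O(K)$ steps. ∎

### The recursive solver

**Lemma 10.** There is a constant $C$ such that, for all integers $r\ge2$ and $d\ge1$, every budget $K\le r^d$ has a solver of cost at most $r(C\log n)^{3d}$.

*Proof.* Lemma 9 covers $d=1$. Let $d>1$ and $K'=\lceil K/r\rceil\le r^{d-1}$. Let $t_{d-1}$ bound the cost of the solver for $K'$.

A *call at $y$* applies Lemma 8(2) to the following task. Its state is a copy of $W_y$, its budget is $K'$, and its interval consists of all values in $J$ consistent with the answers received so far. Our algorithm would have acted identically for each of these values, so the state is valid throughout the interval.

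On each heavy path repeat the following, stopping as soon as its top is labeled.

1. Climb, using one up sweep to the top and one batch of questions. Let $x$ be the last vertex labeled.
2. Reach. Unless the top gets labeled, this deletes $W_x$.
3. Find the lowest unlabeled path vertex $z$ for which a call at $z$ overflows, and label all path vertices below $z$. If there is no such vertex, label the whole path and let $z$ denote its top.

Overflow is monotone along the path. So in step 3 we make calls at the highest $y$ with $|W_y|\le2^i$, for $i=0,1,\dots$, until a call overflows or reaches the top. We then use binary search. This makes $O(\log n)$ calls, each of size at most $2|W_z|$. We copy the labels and stored data from the highest call that did not overflow. Deletions made inside calls are not copied.

*Number of iterations.* After step 3, the next Climb labels $z$. Unless the path is then finished, the next Reach deletes a tree containing $W_z$. This has two consequences.

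First, the trees $W_z$ from different iterations on one path are disjoint. Second, every iteration after the first either finishes the path or deletes more than $K'$ sinks. After $r$ such deletions we have seen more than $K$ sinks, and we report overflow. So a path needs at most $r+1$ iterations. If all paths finish, we count the sinks to determine the outcome.

*Time in calls.* By disjointness, the calls on a path whose subtree has size $N$ have total size $O(N\log n)$. Over all heavy paths this is $O(m\log^2 n)$. Since $F$ is linear, Lemma 8(2) bounds their total time by $O(t_{d-1}F(m)\log^3 n)$.

*Questions.* Process all heavy paths of equal depth in lockstep. In each round, collect their $O(m)$ pending questions into one batch. An iteration needs one round for Climb, $O(\log n)$ rounds for Reach, and $O(\log^2 n)$ rounds for its calls. Over all depths there are $O(r\log^3 n)$ rounds, and hence $O(r\log^4 n)$ questions.

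*Other work.* The sweeps in steps 1 and 2 take $O(rF(m)\log n)$ time in total. Sorting takes $O(F(m))$ time per round.

Therefore the cost satisfies
$$t_d=O(r\log^4 n)+O(\log^3 n)\,t_{d-1},$$
with absolute constants. The bound follows for large enough $C$. ∎

### Proof of Theorem 1(b) and (c)

Take the unlabeled tree $T$, the interval $[0,\infty)$, and the budget $K=k+|S_0|$. By Lemmas 2 and 3, a deadline is feasible exactly when there is no overflow. So the optimal cost is $\lambda^*=\theta(3n^2)$. By Lemma 8(1), a solver of cost $t$ yields $\lambda^*$ in $O(t\,nL\log n)$ time. One more test yields an optimal plan.

Lemma 9 gives the bound $O(KnL\log^2 n)$. If $K\le\log n$, then $K\le2^{\sqrt{\log K\log\log n}}$, and (b) follows. Otherwise apply Lemma 10 with
$$d=\Big\lceil\sqrt{\log K/\log\log n}\,\Big\rceil,\qquad r=\lceil K^{1/d}\rceil.$$
This gives cost $2^{O(\sqrt{\log K\log\log n})}$. Using the better of the two solvers proves (b).

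For (c), use the original step profiles for the supplies. With integer data, every profile at a vertex is convex on each interval $[j,j+1]$, $j\in\mathbb Z$, and takes integer values at integers. This holds for supplies and is preserved by sums and integer shifts. It is preserved by $\Lambda_c$, because for such $D$
$$\Lambda_cD(t)=\max\Big(D(t),\ \max_{j\in\mathbb Z,\ j\le t}\big(D(j)-c(t-j)\big)\Big).$$
The formula also shows that $\operatorname{end}(\Lambda_cD)$ equals $\operatorname{end}(D)$ or some $j+D(j)/c$. So every value $f(P,v)$ at a vertex $v$ is a fraction with denominator at most $M$ and value at most $2n^2M$.

If $\lambda^*>0$, it equals some $\alpha_v$ or $\beta_v$ of the labeling at $\lambda^*$. Otherwise a slightly smaller deadline would give the same labeling. Hence $\lambda^*$ has denominator at most $2M^2$ and numerator $(nM)^{O(1)}$.

A positive fraction $x$ with numerator and denominator at most $N$ can be identified with $O(\log N)$ queries "is $x\le q$?" and $O(\log N)$ arithmetic operations [6]. Each query is one feasibility test. This proves (c). ∎

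## 7. Arbitrary minmax monotone costs

Chen and Golin also treat arbitrary *minmax monotone* costs $f$. With sinks at vertices, their axioms amount to $f(\{v\},v)=0$, (M) and (B). The cost is given by an oracle that takes time $t_A(m)$ on sets of size $m$. They assume that $t_A$ is *asymptotically subadditive*: it is non-decreasing and $\Omega(m)$, and it satisfies $t_A(m+1)=O(t_A(m))$ and $\sum_i t_A(m_i)=O(t_A(\sum_i m_i))$. Their bound is $O(\max(k,\log n)\,k\,t_A(n)\log^2 n)$ [2, Theorem 3].

**Theorem 11.** For every fixed integer $d\ge1$, the discrete minmax $k$-sink problem with such an oracle can be solved in $O(k^{1+1/d}\,t_A(n)\log^{3d+2}n)$ time. Conversely, if $n\ge4k+2$, every deterministic algorithm that computes the optimal cost makes, in the worst case, at least $k$ oracle calls on sets of at least $n/2$ vertices.

*Proof.* In the discrete version, Section 3 uses only the stated axioms. If no finite deadline is feasible, any plan is optimal.

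Let every procedure stop with overflow as soon as it knows more sinks than its budget, which is at most $k$. Subadditivity gives $t_A(m+1)=O(m\,t_A(n)/n)$ for $1\le m\le n$. We replace the sweeps by oracle calls and store no profiles.

A down sweep needs at most $k$ calls, one per visible sink. The same holds for all the $\alpha$-values of an up sweep, since under its assumption each sink is visible from at most one path vertex. The $\beta$-values of an up sweep are monotone. So binary search compares them all with $\lambda$, using $O(\log n)$ calls and rounds. Thus Lemmas 7 and 8 and the induction step of Lemma 10 hold with $L=(k+\log n)\,t_A(n)/n$.

For the base case $K\le r$, use the algorithm of Lemma 10 without step 3. The tree $W_x$ deleted by Reach contains a sink, namely $x$ or its witness. So each path needs $O(r)$ iterations of $O(\log n)$ rounds, and the cost is $O(r\log^3 n)$. Hence Lemma 10 holds as stated. Taking $r=\max(2,\lceil k^{1/d}\rceil)$ gives the upper bound.

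For the lower bound, take a vertex $z$ with $k$ legs $z\,s_i\,y_i$, and attach to $z$ a path $Q$ of $n-2k-1\ge n/2$ further vertices. For $G\subseteq\{1,\dots,k\}$, let $f_G(P,v)=1$ in each of the following cases, and $0$ otherwise:

- for some $i$, we have $y_i\in P$ and $v\notin\{s_i,y_i\}$;
- $Q\subseteq P$ and $v\in\{s_i,y_i\}$ for some $i\notin G$.

Each condition concerns a single branch at $v$. Each persists when $P$ grows, and when the sink moves to a neighbor outside $P$. So $f_G$ is minmax monotone.

A plan of cost $0$ with $k$ sinks has one sink on each leg and assigns all of $Q$ to one of them. Such a plan exists exactly when $G\ne\emptyset$. The functions $f_\emptyset$ and $f_{\{i\}}$ differ only on queries with $Q\subseteq P$ and $v\in\{s_i,y_i\}$. So on input $f_\emptyset$, the algorithm must make such a query for every $i$. ∎
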